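# Threshold-free quantum convolutional neural networks for symmetry-protected topological phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum convolutional neural networks (QCNNs) can infer the symmetry-protected topological phase of a ground state from noisy copies. Existing designs for spin chains tolerate symmetry-breaking errors only below a threshold, which is 5.4% for the cluster state and falls towards zero near phase boundaries. Here we remove this threshold. We construct a QCNN with one layer of single-qubit gates and logarithmically many classical layers. We prove that it recognizes the phases of the generalized cluster-Ising model from a single shot, for every gapped, symmetric, translation-invariant ground state, with probability tending to one with system size. The guarantee holds for every invertible single-qubit Pauli channel, needs no knowledge of the noise, and extends to correlated errors. For non-invertible channels, no method has such a guarantee. We also prove that the earlier cluster-state QCNNs cannot attain it with any post-processing. Finally, we show that the worst-case measurement cost is exponential in the correlation length, whereas it is polynomial at bounded bond dimension.

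## I. Introduction

Quantum processors prepare many-body ground states with errors whose rates and correlations are rarely known exactly. A basic task is to infer the phase of the intended state from the noisy one. This is difficult for one-dimensional symmetry-protected topological (SPT) phases [1], because noise does not respect the protecting symmetry. The string order parameters (SOPs) that characterize these phases [2,3] then decay exponentially with their length [4].

QCNNs were proposed for recognizing SPT phases in Ref. [5] and realized in Ref. [6]. Lake, Balasubramanian and Choi showed that such networks recognize generic states up to the phase boundary when symmetry-breaking noise is absent [7]. Zapletal, McMahon and Hartmann added majority-vote layers that correct symmetry-breaking errors [8]. They obtained dephasing thresholds of 0.054 and 0.018 for the 'ZXZ' and 'ZXXXZ' cluster states. Their simulations also showed that the threshold decreases exponentially with the correlation length.

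To our knowledge, Ref. [8] remains the strongest result on the error tolerance of QCNNs for these phases. Related work treats two-dimensional topological order, with finite noise thresholds [9] or trained hybrid networks [10], and the phases of the mixed states themselves [11]. A known noise channel can be inverted by error mitigation [12], but this requires an accurate calibration.

Here we construct a QCNN that needs neither a small error rate nor a calibration. The phase is encoded in the symmetry charges at the ends of a non-vanishing SOP [3]. Pauli noise damps the interior of a string by a factor that does not depend on these ends. The correct string therefore remains the largest, even though all strings decay. Our network finds the longest strings that it can resolve and compares them. Cancelling a length-dependent factor between strings goes back to Fredenhagen and Marcu [13], and the charge of the most slowly decaying string has been used to label critical points [14]. We show that these ideas give the optimal error tolerance, with no genericity assumption on the state.

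Section II introduces the model and Sec. III the network. We establish its error tolerance in Sec. IV and explain in Sec. V why earlier designs fail at large correlation lengths. Section VI bounds the sample complexity and Sec. VII concludes. Proofs are given in the appendices.

## II. Generalized cluster-Ising model with unknown errors

Our main example is the Hamiltonian of Ref. [8],

$$H=-\sum_i\left(J_1Z_{i-1}X_iZ_{i+1}+J_2Z_{i-2}X_{i-1}X_iX_{i+1}Z_{i+2}+h_1X_i+h_2X_iX_{i+1}\right).\tag{1}$$

Its symmetries are complex conjugation and the products $P_e$ and $P_o$ of $X$ over all even and all odd qubits. Qubits $2j$ and $2j+1$ form cell $j$, and all lengths are counted in cells. As in the simulations of Ref. [8], we measure a finite window of an infinite chain. The window has $N$ cells and we take $M$ shots.

We call a state $\omega$ *admissible* if it is a pure gapped ground state of some translation-invariant finite-range Hamiltonian, and is invariant under the three symmetries and under translation by one cell. Gapped means that $\omega$ is the non-degenerate gapped ground state in its own Gelfand–Naimark–Segal (GNS) representation. This covers the paramagnetic and both SPT phases of Eq. (1), as well as each pure antiferromagnetic ground state. It also covers all symmetric injective matrix product states (MPSs) [15].

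We use two published properties of such states. The first is the split property: at any cut, the GNS space is a tensor product of irreducible representations of the two half-chains [16]. The second is exponential clustering with a prefactor independent of the supports [17]. There are constants $K\ge1$ and $\xi>0$ such that

$$|\omega(OO')-\omega(O)\omega(O')|\le Ke^{-\ell/\xi}\|O\|\|O'\|\tag{2}$$

whenever $O$ acts on cells $j<0$ and $O'$ on cells $j\ge\ell$.

We consider the strings

$$W_\ell=A\,R_\ell\,B,\qquad R_\ell=X_0X_2\cdots X_{2\ell-2}.\tag{3}$$

Cells $0,\dots,\ell-1$ form the *core*. The *endpoints* $A$ and $B$ are products of Pauli operators to the left and right of the core, and $B$ is translated with $\ell$. The *label* of the string is a pair of signs $(\sigma_A,\tau_A)$. Here $\sigma_A=-1$ if $A$ anticommutes with $P_o$, and $\tau_A=-1$ if $A$ contains an odd number of factors $Y$.

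Appendix A proves the following form of the selection rule of Ref. [3].

**Selection rule.** *For every admissible state and every pair of endpoints there is a number $m_{AB}\in[0,1]$ such that*

$$\big|\,|\omega(W_\ell)|-m_{AB}\big|\le Ke^{-\ell/\xi}.\tag{4}$$

*At least one pair has $m_{AB}>0$, and all such pairs have the same label $(\sigma,\tau)$.*

The signs $\sigma$ and $\tau$ are two of the standard SPT invariants and are constant within a phase [1,18]. Their values follow from the fixed-point states:

| Phase | $A$ | $B$ | Label |
|---|---|---|---|
| Paramagnetic or antiferromagnetic | $1$ | $1$ | $(+,+)$ |
| 'ZXZ' | $Z_{-1}$ | $X_{2\ell}Z_{2\ell+1}$ | $(-,+)$ |
| 'ZXXXZ' | $Z_{-4}X_{-3}Y_{-2}$ | $Y_{2\ell}X_{2\ell+1}Z_{2\ell+2}$ | $(+,-)$ |

For the analysis, we fix one pair with $m=m_{AB}>0$ whose endpoints lie within $r_0$ cells of the core. We call its string the *witness*. The network does not know the witness.

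In Ref. [8], each qubit independently suffers errors $X$, $Y$, $Z$ with probabilities $p_X$, $p_Y$, $p_Z$. We call this the *uniform channel*. It multiplies $X$ by $\lambda_X=1-2p_Y-2p_Z$, and similarly $Y$ and $Z$. It is invertible if $\lambda_X\lambda_Y\lambda_Z\ne0$.

We allow the more general noise $\mathcal E=\prod_j\mathcal E_j$, where $\mathcal E_j$ is a Pauli channel on cells $j,\dots,j+w-1$. For every Pauli pattern $Q$ on $w$ cells, we assume

$$\mathcal E_j^\dagger(Q)=f_j(Q)\,Q,\qquad |f_j(Q)|\ge\mu>0,\tag{5}$$

with the sign of $f_j(Q)$ independent of $j$. The sign condition is automatic for translation-invariant noise. It also holds if each $\mathcal E_j$ has total error probability below $1/2$. We set $\lambda=\inf_j|f_j(R_w)|$, which equals $|\lambda_X|$ for the uniform channel.

The task is to find the label of $\omega$ from the noisy state $\rho=\mathcal E(\omega)$, without knowing $\omega$ or $\mathcal E$.

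## III. Quantum convolutional neural network

Like the networks of Refs. [6,8], our QCNN consists of a constant-depth circuit, a measurement of all qubits, and classical layers. Its only parameters are an endpoint size $r\ge1$ and a failure probability $\delta$.

**Quantum layer.** We divide the window into segments $\ell=1,2,\dots$. Segment $\ell$ consists of

$$n_\ell=\left\lfloor\frac{N}{\ell(\ell+1)(\ell+2r)}\right\rfloor\tag{6}$$

adjacent blocks, and empty segments are omitted. Each block has a core of $\ell$ cells and a margin of $r$ cells on either side. The segments fit into the window because $\sum_\ell1/[\ell(\ell+1)]=1$. Core qubits are measured in the $X$ basis. Each margin qubit is measured in an independent, uniformly random Pauli basis.

**Convolutional layers.** For each block, a tree of XOR gates computes the measured value of $R_\ell$. There is one filter for each of the $256^r$ pairs of endpoints supported in the margins. If $AB$ acts on $k$ qubits and all $k$ measurement bases match it, the filter returns $3^k$ times the measured value of $W_\ell$. Otherwise it returns zero. This is the estimator of Ref. [19], applied only to the margins.

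**Pooling layers.** Trees of adders average each filter over the $n_\ell$ blocks and $M$ shots. We denote the result by $\hat s(W_\ell)$.

**Fully connected layer.** A length $\ell$ is *resolved* if some string has $|\hat s(W_\ell)|\ge\theta_\ell$, where

$$\theta_\ell^2=\frac{32\cdot10^{4r}\,\ell(\ell+1)}{\delta\,n_\ell M}.\tag{7}$$

At the largest resolved length, the network selects the string with the largest $|\hat s|$ and outputs its label. Ties are broken arbitrarily, and the output is arbitrary if no length is resolved.

The classical part has $O(r+\log NM)$ layers. Unlike majority voting, the pooling makes no decisions, so weak signals survive until the last layer. No entangling gates are used, in line with evidence that local measurements suffice for common QCNN benchmarks [20].

## IV. Tolerance to symmetry-breaking errors

Define

$$\kappa=\mu^{2(r_0+w-1)},\qquad L=\max\left\{w,\left\lceil\xi\ln\frac{8K}{\kappa m}\right\rceil\right\}.\tag{8}$$

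The factor $\kappa$ bounds the damping at the ends of the witness. Let $s(W_\ell)$ be the expectation value of $\hat s(W_\ell)$. Appendix B shows that for every $\ell\ge L$ there is a number $\beta_\ell\ge\lambda^\ell$ such that

$$|s(W_\ell)|\ \begin{cases}\ge\frac78\kappa m\beta_\ell&\text{for the witness,}\\[2pt]\le\frac18\kappa m\beta_\ell&\text{for every string with a wrong label.}\end{cases}\tag{9}$$

The unknown damping $\beta_\ell$ is the same in both lines. Controlling the statistical errors then gives our main guarantee.

**Result 1.** *Let $\omega$ be admissible and let the noise satisfy Eq. (5). If $r\ge r_0$, $N\ge(L+2r)^3$ and*

$$NM\ge\frac{131\cdot10^{4r}(L+2r)^5}{\delta\,\kappa^2m^2}\,\lambda^{-2L},\tag{10}$$

*then the QCNN outputs the label of $\omega$ with probability at least $1-\delta$.*

Now take $M=1$, $r=\lceil\sqrt{\ln N}\rceil$ and $\delta=N^{-1/2}$. For any fixed state and noise, the right-hand side of Eq. (10) is $N^{1/2+o(1)}$. All conditions therefore hold for large $N$. This proves the first half of the next result, and Appendix C proves the second.

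**Result 2.** *A single sequence of QCNNs recognizes every admissible state under every invertible uniform channel. It uses one shot and fails with probability at most $N^{-1/2}$ for all sufficiently large $N$. Conversely, every non-invertible uniform channel maps two admissible states with different labels to the same state.*

The tolerable dephasing probability thus rises from 0.054 and 0.018 to any value below $1/2$. Depolarizing noise is tolerated for any total error probability below $3/4$. These values are optimal and hold throughout each phase. The same network distinguishes the two SPT phases from each other and from the trivial phases.

This is consistent with the loss of string order found in Ref. [4]. The network infers the phase of $\omega$ from strings of finite length and does not require $\rho$ to retain long-range order.

## V. Phase boundary

Near a phase boundary the length $L$ grows. By Result 1, this increases the required system size but leaves the tolerable error rate unchanged.

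We now show that no decoder can give the earlier 'ZXZ' networks this property. The QCNNs of Refs. [5,6,8] for this phase are equivalent to the following procedure [8]. One applies the product $U$ of controlled-$Z$ gates on all neighboring qubits, measures every qubit in the $X$ basis, and processes the outcomes classically.

**Result 3.** *Let $0\le p'<p<1/2$ and define $q$ by $1-2q=(1-2p)/(1-2p')$. There is an admissible MPS $\Phi_q$ with trivial label and correlation length $-1/\ln(1-2q)$ with the following property. Under this measurement, $\Phi_q$ dephased with probability $p'$ and the 'ZXZ' cluster state dephased with probability $p$ have identical outcome distributions.*

The state is constructed in Appendix D. It follows that no network based on this measurement is correct on all admissible states at two different dephasing rates, for any $N$ and $M$.

For example, the QCNN of Ref. [8] accepts the cluster state at $p=0.05$. It must then also accept the noise-free trivial state $\Phi_{0.05}$, whose correlation length is about 9.5 cells. This does not conflict with the simulations in Ref. [8], which concern only ground states of Eq. (1). Our network avoids the ambiguity because it measures competing strings in different bases.

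## VI. Sample complexity

The prefactor in Eq. (10) is large because the network searches over all lengths and endpoints. Suppose instead that $L$ is known and that the witness is among $\nu$ given strings, such as the three in Sec. II. One can then measure each string directly on a single block and select the largest. By Eq. (9), errors below $\frac38\kappa m\lambda^L$ suffice. Hoeffding's inequality gives failure probability at most $\delta$ for

$$N=L+2r,\qquad M=\nu\left\lceil\frac{15\ln(2\nu/\delta)}{\kappa^2m^2}\,\lambda^{-2L}\right\rceil.\tag{11}$$

Phase recognition with local Pauli measurements therefore has a cost independent of the length of the chain. The exponential bound in Ref. [8] concerns a different task, namely estimating the particular observable measured by that QCNN.

For dephasing, $\lambda=1-2p$. The cost (11) is polynomial in $L$ and $1/m$ as long as $p=O(L^{-1}\ln L)$. Appendix E shows that the exponential growth at larger $p$ cannot be avoided in general.

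**Result 4.** *Fix a known dephasing probability $0<p<1/2$ and an integer $a\ge2$. Each item below describes a pair of pure, symmetric, gapped states with labels $(+,+)$ and $(-,+)$. The bounds apply to any joint measurement on $M$ noisy copies of $N\ge a$ cells that identifies each state of the pair with probability at least $2/3$.*

*(a) There is a pair with period $a$ and single-qubit endpoints that satisfies Eq. (9) on one block, with $\ell=L=a$ and $\kappa=m=1$. It requires $NM\ge a\lambda^{-2a}/144$.*

*(b) There is an admissible pair with $r_0=1$, $K=O(1)$, $\xi=O(a)$ and $m\ge1/(128a)$. It requires $NM\ge\lambda^{-a}/18$.*

Part (a) matches Eq. (11) up to a constant factor. In part (b) we have $L=O(a\ln a)$. The exponent of Eq. (10) is therefore optimal up to a logarithmic factor even for translation-invariant states.

Exponential costs are also known for error mitigation [21] and for recognizing the phases of scrambled noise-free states [22]. In Result 4, the phase is visible in a standard SOP, and the exponential cost is caused by the noise alone.

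The hard states in part (b) have a growing bond dimension. Appendix F shows that this is necessary.

**Result 5.** *Consider admissible MPSs with bond dimension at most $\chi$ under unknown uniform channels. Suppose that common bounds $K$, $\xi$, $m$, $\mu$ and $r_0=r$ are given. For fixed $\chi$, $r$ and $\mu$, the label can be found with probability at least $1-\delta$ from local Pauli measurements with*

$$N=2\chi^2+2r,\qquad M=O\!\left(m^{-2}L^{4\chi^2}\ln(2/\delta)\right).\tag{12}$$

For these states the cost is polynomial in $\xi$ and $1/m$ at every noise strength. Result 5 uses a different fully connected layer, and we bound only its number of measurements.

## VII. Conclusions

We have shown that recognizing the SPT phases of the generalized cluster-Ising model requires no error threshold. One QCNN succeeds throughout each phase for every invertible uniform Pauli channel, and no method can cover more of these channels. Earlier cluster-state QCNNs are limited by their measurement basis, in which a noisy SPT state and a trivial state can look identical. The fundamental restriction is instead the measurement cost, whose worst-case exponent we have determined up to a logarithmic factor.

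Our results assume Pauli noise and a symmetric gapped input. The constants in Eq. (10) are not optimized, and majority-vote QCNNs may need fewer qubits at small error rates. Unknown coherent errors and higher-dimensional phases remain open.

## Appendix A: Selection rule

We use the half-chain symmetry operators that underlie Ogata's index [18]. Let $\Omega$ be the GNS vector and write $\langle\cdot\rangle$ for its expectation values. The symmetries are represented by unitaries $P_e$, $P_o$ and an antiunitary $\Theta$, all of which fix $\Omega$.

Let $\mathcal M_j$ be the weak closure of the operators on cells to the left of $j$. By the split property, $\mathcal M_j$ is the full operator algebra of a tensor factor. Its commutant $\mathcal M_j'$ is generated by the remaining cells. Kaplansky's density theorem extends Eq. (2) to $O\in\mathcal M_0$ and $O'\in\mathcal M_\ell'$.

**Half-chain operators.** Every automorphism of $\mathcal M_0$ is inner. Hence some unitary $v_0\in\mathcal M_0$ acts on $\mathcal M_0$ by conjugation exactly as $P_e$ does. Its square is a scalar, so we may choose $v_0^2=1$. Then $v_0$ is Hermitian and unique up to sign. Uniqueness defines two signs through

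$$P_ov_0P_o=\sigma v_0,\qquad\Theta v_0\Theta^{-1}=\tau v_0.\tag{A1}$$

Moreover, $P_ev_0P_e=v_0^3=v_0$. For other cuts we set $v_{j+1}=v_jX_{2j}$. By uniqueness, translation maps $v_j$ to $\pm v_{j+1}$. The unitary $\tilde v_j=v_jP_e$ belongs to $\mathcal M_j'$ and satisfies $\tilde v_j\Omega=v_j\Omega$.

**Factorization.** Since $R_\ell=v_0v_\ell$ and $v_\ell$ commutes with $B$,

$$\omega(W_\ell)=\langle(Av_0)(B\tilde v_\ell)\rangle.\tag{A2}$$

Equation (2) now gives Eq. (4) with $m_{AB}=|\langle Av_0\rangle\langle B\tilde v_\ell\rangle|$. This number is independent of $\ell$ by translation invariance.

**Label.** Suppose $\langle Av_0\rangle\ne0$. Invariance under $P_o$ gives $\sigma_A=\sigma$. Invariance under $P_e$ forces $A$ to commute with $P_e$, and hence with $v_0$. Thus $Av_0$ is Hermitian and its expectation value is real. Invariance under $\Theta$ then gives $\tau_A=\tau$.

**Existence of a witness.** The vectors $Q\Omega$, with $Q$ a finite Pauli product, span a dense subspace. Hence $\langle Qv_0\rangle\ne0$ for some $Q$, supported on cells $-t,\dots,t-1$, say. Moving the cut to $t$ or to $-t$ multiplies $Q$ by $X$ operators on these cells. We obtain Pauli products $A'$ and $B'$ on the same cells with

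$$|\langle A'v_t\rangle|=|\langle B'\tilde v_{-t}\rangle|=|\langle Qv_0\rangle|.$$

Their translates are endpoints with $r_0=2t$ and $m=|\langle Qv_0\rangle|^2>0$. ∎

## Appendix B: Propagation of errors in the QCNN

**Expectation values.** Let $Y_b$ be the output of a given filter on block $b$. Its expectation value is $\omega(W_\ell)$ times the product of the eigenvalues $f_j$ of all channels that meet the string.

Let $\ell\ge L$. The channels contained in the core contribute a factor that is independent of the endpoints and has modulus at least $\lambda^\ell$. Let $\beta_\ell$ be the average of this modulus over the blocks. The other channels contribute a factor of modulus at most one. For the witness there are at most $2(r_0+w-1)$ of them, so their factor has modulus at least $\kappa$. All signs are independent of $b$, so no cancellation occurs in the average.

Equation (8) gives $Ke^{-\ell/\xi}\le\kappa m/8$. By the selection rule, $|\omega(W_\ell)|$ is at least $7m/8$ for the witness and at most $\kappa m/8$ for a wrong label. This proves Eq. (9).

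**Fluctuations.** If the endpoints act on $k$ qubits, then $\mathbb E Y_b^2=3^k$. The bases of distinct blocks are independent. The covariance of their outputs therefore equals the connected correlator of the two strings in $\rho$, which has modulus at most one.

If $t\ge1$ blocks lie between the two blocks, no channel meets both. The covariance is then at most $Ke^{-tL/\xi}\le8^{-t}$ in modulus. Summing over blocks gives

$$\operatorname{Var}\hat s(W_\ell)\le\frac{3^k+3}{n_\ell M}.$$

The margins contain $4r$ qubits, so the sum of $3^k$ over all endpoints is $10^{4r}$. Since $3\cdot256^r\le10^{4r}$, the variances at length $\ell$ sum to at most $2\cdot10^{4r}/(n_\ell M)$.

By Chebyshev's inequality and Eq. (7), some estimate at length $\ell$ has an error above $\theta_\ell/4$ with probability at most $\delta/[\ell(\ell+1)]$. Thus, with probability at least $1-\delta$,

$$|\hat s(W_\ell)-s(W_\ell)|\le\theta_\ell/4\quad\text{for all strings with }\ell\ge L.\tag{B1}$$

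**Output.** Assume Eq. (B1). Since $N\ge(L+2r)^3$, rounding down in Eq. (6) changes $n_L$ by at most a factor of two. Equation (10) then gives

$$\theta_L^2\le\frac{64\cdot10^{4r}(L+2r)^5}{\delta NM}\le(0.7\,\kappa m\lambda^L)^2.$$

The witness therefore has $|s(W_L)|\ge5\theta_L/4$. Hence $L$ is resolved, and the network selects some $\ell\ge L$.

Let $s_*$ be the largest $|s(W_\ell)|$ at that length. Because $\ell$ is resolved, $s_*\ge3\theta_\ell/4$. By Eq. (9), every string with a wrong label has

$$|\hat s|\le s_*/7+\theta_\ell/4<s_*-\theta_\ell/4.$$

The string attaining $s_*$ has $|\hat s|\ge s_*-\theta_\ell/4$. The largest estimate thus carries the correct label, which proves Result 1. ∎

## Appendix C: Non-invertible error channels

Consider the stabilizer states generated by all single-qubit translates of the following words. Their labels are found by multiplying the generators centered on consecutive even qubits.

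| Vanishing eigenvalue | First state | Second state |
|---|---|---|
| $\lambda_X$ | $X$, label $(+,+)$ | $XZXZX$, label $(-,+)$ |
| $\lambda_Y$ | $YXY$, label $(-,-)$ | $YXXXY$, label $(+,-)$ |
| $\lambda_Z$ | $ZXZ$, label $(-,+)$ | $ZXXXZ$, label $(+,-)$ |

The second row follows from the third by a rotation about $X$. The state $XZXZX$ follows from $ZXZ$ by applying $U$ conjugated with Hadamard gates. All six states are thus obtained from a product state by finite-depth Clifford circuits. Their generators are real and symmetric, so they are admissible.

A Pauli product has a non-zero expectation value only if it is, up to sign, a finite product of generators. The leftmost factor of any non-trivial such product is the first letter of the word. If the eigenvalue of that letter vanishes, all non-trivial expectation values vanish. Both states in that row are then mapped to the maximally mixed state. ∎

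## Appendix D: A trivial state that imitates the noisy cluster state

We use an MPS family similar to those of Ref. [23]. Let $x_i=0,1$ denote $X_i=+1,-1$, and define

$$\Gamma_i^0=\sqrt{1-q}\,\mathbb 1,\qquad\Gamma_i^1=\sqrt q\times\begin{cases}\sigma^z&i\text{ even},\\\sigma^x&i\text{ odd}.\end{cases}$$

With $\Gamma^x$ the ordered product over an interval, these tensors define the state

$$\phi_q(O)=\tfrac12\sum_{x,x'}\langle x'|O|x\rangle\operatorname{Tr}\big[\Gamma^x\Gamma^{x'\dagger}\big].\tag{D1}$$

The four matrices of one cell span all $2\times2$ matrices, so the MPS is injective. It is real, and $P_e$ and $P_o$ act on its tensors as conjugation by $\sigma^x$ and $\sigma^z$. The transfer matrix of one cell has eigenvalues $1$, $1-2q$, $1-2q$ and $(1-2q)^2$.

Set $\Phi_q(O)=\phi_q(UOU)$. Conjugation by $U$ commutes with the symmetries and enlarges supports by one qubit. Hence $\Phi_q$ is admissible and has the stated correlation length.

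**Label.** We have $UR_\ell U=Z_{-1}R_\ell Z_{2\ell-1}$. The two $Z$ operators flip $x_{-1}$ and $x_{2\ell-1}$. Up to positive weights, this conjugates $\Gamma^x$ by $\sigma^x$. The resulting sign is the parity of the even bits, which cancels the eigenvalue of $R_\ell$. Each flipped qubit contributes a weight $2\sqrt{q(1-q)}$, so

$$\Phi_q(R_\ell)=4q(1-q)>0\quad\text{for all }\ell.$$

By the selection rule, the label is $(+,+)$.

**Outcomes.** After $U$, the measurement samples $\phi_q$ in the $X$ basis. Each $\Gamma^x$ is proportional to a unitary, so Eq. (D1) gives independent bits that equal 1 with probability $q$. Errors $Z$ commute with $U$ and flip these bits independently. After dephasing with probability $p'$, the outcomes $\pm1$ are independent with mean $(1-2q)(1-2p')=1-2p$.

The unitary $U$ maps the cluster state to $|+\rangle$ on every qubit. After dephasing with probability $p$, its outcomes are also independent with mean $1-2p$. ∎

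## Appendix E: Lower bounds on the sample complexity

In both constructions, $\omega_1(O)=\omega_0(UOU)$. Dephasing commutes with $U$. Success probability $2/3$ requires a trace distance of at least $1/3$ between the two $M$-copy states.

**Periodic states.** Divide the chain into blocks of qubits $2ka-1,\dots,2(k+1)a-2$. In $\omega_0$, the $a$ even qubits of each block form a state $|0\cdots0\rangle+|1\cdots1\rangle$, and so do the $a$ odd qubits. This product over symmetric blocks has label $(+,+)$, and $\omega_1$ has label $(-,+)$.

The strings $R_a$ and $Z_{-1}R_aZ_{2a+1}$ have expectation values $(1,0)$ in $\omega_0$ and $(0,1)$ in $\omega_1$. Dephasing multiplies both by $\lambda^a$, which gives Eq. (9) for these two strings.

Dephasing turns each group of $a$ qubits into a mixture of $|0\cdots0\rangle\pm|1\cdots1\rangle$ with weights $(1\pm\lambda^a)/2$. Its relative entropy to the equal mixture is at most $\lambda^{2a}$. The product $\varrho$ of these equal mixtures is diagonal and hence invariant under $U$.

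The window, enlarged by one qubit on either side, meets at most $N/a+3\le4N/a$ blocks. The $M$ copies thus involve at most $8NM/a$ groups. By Pinsker's inequality, each noisy $M$-copy state is within trace distance $2\lambda^a\sqrt{NM/a}$ of $\varrho^{\otimes M}$. The triangle inequality requires $4\lambda^a\sqrt{NM/a}\ge1/3$, which proves part (a).

**Translation-invariant states.** Let $z_j=(b_{2j},b_{2j+1})$ be the computational-basis value of cell $j$. Call a bond a *wall* if $z_j\ne z_{j+1}$. We generate $z$ by a stationary Markov chain with states $(z,n)$, where $n\in\{1,\dots,a\}$ is an age:

- If $n<a$, the value $z$ is kept and $n$ increases by one.
- If $n=a$, the state is kept with probability $1-1/a$. Otherwise one of the two bits, chosen uniformly, is flipped and $n$ is reset to 1.

Walls are therefore at least $a$ bonds apart. Let $\omega_0$ be the MPS whose tensor entries are the square roots of these transition probabilities, so that its amplitudes are $\sqrt{\Pr(z)}$ (cf. Ref. [24]). It is real and symmetric.

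**Correlation length.** From any state, the chain is in $(00,a)$ after $5a$ steps with probability at least $0.3^2\cdot4^{-5}$. Indeed, it first reaches age $a$ in fewer than $a$ steps. Each of at most two required flips then occurs as the next flip, within $a$ steps, with probability at least $(1-1/e)/2>0.3$. Each flip is followed by $a-1$ forced steps. Staying in place for the remaining time has probability at least $(1-1/a)^{5a}\ge4^{-5}$. The chain therefore mixes exponentially on a scale $O(a)$.

Any $a$ consecutive cells determine the Markov state. The MPS transfer matrix thus has the same non-zero spectrum as the chain, and the canonical form of the MPS is injective. Hence $\omega_0$ is admissible.

For $\ell\ge2a$, conditioning on the values of the $\ell$ middle cells in Eq. (2) leaves a product state of the two sides. The connected correlator is then a classical covariance between bounded functions of the first $a$ and the last $a$ middle cells. This gives $K=O(1)$ and $\xi=O(a)$, and the same holds for $\omega_1$.

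**String order.** The value $\omega_0(R_\ell)$ is the sum of $\sqrt{\Pr(z)\Pr(R_\ell z)}$ over configurations of the cells in $[-a,\ell+a)$. Keep only those that are constant on $[-a,a)$ and on $[\ell-a,\ell+a)$. Each of these two events has probability $\frac{a}{2a-1}(1-1/a)^a\ge1/8$, and they become independent as $\ell\to\infty$.

On these configurations $R_\ell$ inserts two walls, each of which multiplies the probability by at least $1/(2a)$. Hence $m\ge1/(128a)$, with label $(+,+)$. In $\omega_1$, the string $Z_{-1}R_\ell X_{2\ell}Z_{2\ell+1}$ has the same limit, with label $(-,+)$.

**Indistinguishability.** Dephasing is equivalent to measuring each qubit in the $Z$ basis with probability $1-\lambda$ and discarding the result. Let the window be $[0,N)$. Call the measured set *dense* if every interval of $a$ cells starting in $[-a,N]$ contains a measured even qubit and a measured odd qubit. This fails with probability at most $2(N+a+1)\lambda^a\le6N\lambda^a$.

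Suppose the set is dense. Let $2j$ and $2j'$ be consecutive measured even qubits with $-a\le j<N$, so that $j'-j\le a$. The controlled-$Z$ gates between them multiply a configuration by

$$(-1)^{\sum_{i=j}^{j'-1}b_{2i+1}(b_{2i}+b_{2i+2})}.$$

At most one of these bonds is a wall. If $b_{2j}=b_{2j'}$, the sign is $+1$. Otherwise the wall flips the even bit, and the odd bit is constant for $a$ cells on either side of it. That range contains cells $j,\dots,j+a-1$ and hence a measured odd qubit, whose outcome fixes the sign.

The post-measurement state is therefore an eigenstate of the product of all these gates, which includes every gate touching the window. Conditioned on a dense set, the two noisy states agree on the window. Their $M$-copy trace distance is thus at most $6NM\lambda^a$, which proves part (b). ∎

## Appendix F: Bounded bond dimension

Take two allowed inputs with different labels, ordered so that $|\lambda_X|\ge|\lambda_X'|$. Let $s_\ell$ and $s_\ell'$ be their noisy expectation values for the witness of the first state. Define

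$$g_\ell=\lambda_X^{-\ell}(s_\ell-s_\ell').$$

This sequence is bounded by 2. The selection rule and Eq. (8) give $|g_L|\ge\frac34\kappa m$.

We now use an extrapolation argument in the style of Turán's power-sum method [25]. Each of $s_\ell$ and $s_\ell'$ is a matrix element of the $\ell$th power of a matrix of size at most $\chi^2$. Hence $g$ obeys a minimal linear recurrence of order $n\le2\chi^2$. Since $g$ is bounded, the characteristic roots $t_1,\dots,t_n$ lie in the closed unit disk. Newton interpolation gives

$$t^{L-1}\equiv\sum_{i=0}^{n-1}h_{L-1-i}(t_1,\dots,t_{i+1})\prod_{k=1}^{i}(t-t_k)\quad\bmod\ \prod_{k=1}^n(t-t_k).$$

Here $h_d$ is the complete homogeneous symmetric polynomial of degree $d$, which is zero for $d<0$. In the $i$th term it has $\binom{L-1}{i}$ monomials. The absolute values of the coefficients of the accompanying product sum to at most $2^i$. Substituting the shift $g_\ell\mapsto g_{\ell+1}$ for $t$ yields

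$$|g_L|\le(2L)^{2\chi^2}\max_{1\le\ell\le2\chi^2}|g_\ell|.$$

Since $|\lambda_X|\ge\mu$, some length $\ell\le2\chi^2$ satisfies

$$|s_\ell-s_\ell'|\ge\eta:=\tfrac34\kappa m\left(\frac{\mu}{2L}\right)^{2\chi^2}.\tag{F1}$$

We estimate all $\nu=2\chi^2\cdot256^r$ strings of these lengths to accuracy $\eta/3$. By Hoeffding's inequality, $\lceil18\eta^{-2}\ln(2\nu/\delta)\rceil$ shots per string achieve this with probability at least $1-\delta$. We then output the label of any allowed input that agrees with all estimates to within $\eta/3$. The true input qualifies, and Eq. (F1) excludes every input with a different label. This proves Result 5. ∎

## References

[1] F. Pollmann, A. M. Turner, E. Berg, and M. Oshikawa, Phys. Rev. B **81**, 064439 (2010); X. Chen, Z.-C. Gu, and X.-G. Wen, Phys. Rev. B **84**, 235128 (2011).

[2] D. Pérez-García, M. M. Wolf, M. Sanz, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **100**, 167202 (2008).

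[3] F. Pollmann and A. M. Turner, Phys. Rev. B **86**, 125441 (2012).

[4] C. de Groot, A. Turzillo, and N. Schuch, Quantum **6**, 856 (2022).

[5] I. Cong, S. Choi, and M. D. Lukin, Nat. Phys. **15**, 1273 (2019).

[6] J. Herrmann et al., Nat. Commun. **13**, 4144 (2022).

[7] E. Lake, S. Balasubramanian, and S. Choi, arXiv:2211.09803.

[8] P. Zapletal, N. A. McMahon, and M. J. Hartmann, *Error-tolerant quantum convolutional neural networks for symmetry-protected topological phases*, arXiv:2307.03711.

[9] I. Cong et al., Nat. Commun. **15**, 1527 (2024); L. C. Sander, N. A. McMahon, P. Zapletal, and M. J. Hartmann, arXiv:2407.04114.

[10] M. K. Hoffmann et al., arXiv:2606.28199; C. Scarato et al., arXiv:2606.28201.

[11] R. Ma and C. Wang, arXiv:2209.02723; J. Y. Lee, Y.-Z. You, and C. Xu, Quantum **9**, 1607 (2025).

[12] K. Temme, S. Bravyi, and J. M. Gambetta, Phys. Rev. Lett. **119**, 180509 (2017).

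[13] K. Fredenhagen and M. Marcu, Commun. Math. Phys. **92**, 81 (1983).

[14] R. Verresen, R. Thorngren, N. G. Jones, and F. Pollmann, Phys. Rev. X **11**, 041059 (2021).

[15] M. Fannes, B. Nachtergaele, and R. F. Werner, Commun. Math. Phys. **144**, 443 (1992).

[16] M. B. Hastings, J. Stat. Mech. P08024 (2007); T. Matsui, Rev. Math. Phys. **25**, 1350017 (2013).

[17] M. B. Hastings and T. Koma, Commun. Math. Phys. **265**, 781 (2006); B. Nachtergaele and R. Sims, *Locality estimates for quantum spin systems*, arXiv:0712.3318.

[18] Y. Ogata, Commun. Math. Phys. **374**, 705 (2020); Trans. Amer. Math. Soc. Ser. B **8**, 39 (2021).

[19] H.-Y. Huang, R. Kueng, and J. Preskill, Nat. Phys. **16**, 1050 (2020).

[20] P. Bermejo et al., PRX Quantum **7**, 020304 (2026).

[21] R. Takagi, S. Endo, S. Minagawa, and M. Gu, npj Quantum Inf. **8**, 114 (2022).

[22] T. Schuster, D. Kufel, N. Y. Yao, and H.-Y. Huang, arXiv:2510.08503.

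[23] M. M. Wolf, G. Ortiz, F. Verstraete, and J. I. Cirac, Phys. Rev. Lett. **97**, 110403 (2006).

[24] F. Verstraete, M. M. Wolf, D. Pérez-García, and J. I. Cirac, Phys. Rev. Lett. **96**, 220601 (2006).

[25] P. Turán, *On a New Method of Analysis and Its Applications* (Wiley, 1984).
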